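\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pos}{\Diamond}
\newcommand{\nec}{\Box}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Valsent}{\mathrm{Val}^{\mathrm{sent}}}
\newcommand{\LOemb}{\mathrm{LO}^{\mathrm{emb}}}
\newcommand{\LOmon}{\mathrm{LO}^{\mathrm{mon}}}
\newcommand{\LOcond}{\mathrm{LO}^{\mathrm{cond}}}
\newcommand{\LOend}{\mathrm{LO}^{\mathrm{end}}}
\newcommand{\SFour}{\ensuremath{\mathrm{S4}}}
\newcommand{\SFourTwo}{\ensuremath{\mathrm{S4.2}}}
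\newcommand{\SFourTwoOne}{\ensuremath{\mathrm{S4.2.1}}}
\newcommand{\SFourThree}{\ensuremath{\mathrm{S4.3}}}
\newcommand{\SFive}{\ensuremath{\mathrm{S5}}}
\newcommand{\Scap}{\ensuremath{\mathrm{S4.3}_{\mathrm{cap}}}}
\newcommand{\mainref}[1]{\textsuperscript{\normalfont\tiny\ref{#1}}}

\title{A Short Route to the Modal Theory of Linear Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I give a short proof of Wo\l oszyn's theorem on the modal theory of linear orders under embeddings, monotone maps, condensations, and end-extensions. One dial serves all four categories, and finite frames are labeled directly by their own chains. The proof also shows that under end-extensions modalities can be eliminated and the logic of $\omega$ is exactly \SFour.
\end{abstract}

\maketitle

Once a class of maps between linear orders has been chosen, a statement may be called possible in an order when some map of the class carries that order to one where the statement holds. Wo\l oszyn \cite{Wol} studied four such classes, asking what the resulting modal language can express and which propositional laws it obeys. This article gives a simpler proof of his main theorem.

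\begin{maintheorem*}[Wo\l oszyn]
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item Embeddings admit modality elimination: each $\pos\theta$ is equivalent to a finite disjunction of order-patterns with upper bounds on the sizes of their intervals\mainref{thm:elim-emb}. The sentential logic is exactly \Scap{} at finite worlds\mainref{thm:emb-finite} and exactly \SFive{} at infinite worlds\mainref{thm:emb-S5}. The logic with parameters is exactly \SFourTwo{} if and only if the world has infinitely many adjacent pairs\mainref{thm:emb-S42}, and exactly \SFive{} if and only if the world is nonempty, dense, and without endpoints\mainref{thm:emb-S5}.

\item Monotone maps admit modality elimination: $\pos\theta$ is the disjunction of the patterns that collapse to a pattern consistent with $\theta$, while for sentences it may also say that the order is empty\mainref{thm:elim-mon}. The sentential logic of a nonempty world is exactly \SFive. With parameters, the logic is exactly \SFive{} at singletons\mainref{thm:mon-S5} and exactly \SFourTwo{} at infinite worlds\mainref{thm:mon-S42}.

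\item Under condensations of nonempty orders, a modal sentence defines scatteredness, and modalities cannot be eliminated\mainref{thm:scatt}. The logic with parameters always contains \SFourTwoOne, and equals it at non-scattered worlds\mainref{thm:cond}.

\item Under end-extensions, the logic of a finite world is exactly \SFour, with or without parameters\mainref{thm:end-S4}. Each world has an end-extension that validates \SFive{} with parameters\mainref{thm:end-S5}.
\end{enumerate}
\end{maintheorem*}

The main saving is in the upper bounds, where one must simulate a finite frame $F$. I let each world record some nodes of $F$. While the record climbs a chain, the world is assigned to the highest cluster recorded. Once the record fails to do so, the world is sent to a maximal cluster for good. The size of the last block of the order then selects a node within the cluster. This rule needs no normal form for $F$, so pre-Boolean algebras, their topped versions, and regular pretrees all drop out, as does the coding of branches and addresses for end-extensions.

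There are three further savings. Elimination for embeddings follows from Dickson's lemma, applied to forbidden finite suborders, and it supplies the lower bounds without amalgamation or existential closedness. An explicit formula replaces the Jankov--Fine and \L o\'s--Tarski arguments for orders with finitely many adjacent pairs. Finally, one fixed countable tail replaces the transfinite construction of an \SFive{} world. I also obtain modality elimination for end-extensions, and settle the case of $\omega$, which \cite{Wol} leaves open.

\medskip

The setting is the modal model theory of Hamkins and Wo\l oszyn \cite{HW}, in the categorical form of \cite{WolSets}. Buttons go back to Hamkins and L\"owe \cite{HL}, labelings to Hamkins, Leibman, and L\"owe \cite{HLL}, dials to Hamkins and Linnebo \cite{HLin}, and the railyard method for \SFour{} to Hamkins \cite{Ham}. Sending a chain to its maximum is the familiar bounded morphism from the nerve of a poset onto the poset; see \cite{BMMP}. Maps from Boolean cubes onto frames with a top are known from the study of Medvedev's logic \cite{MSS}, and the idea of climbing through a frame recalls Solovay's construction \cite{Sol}. From \cite{Wol} I retain the choice of buttons, the use of finite blocks as signals, the analysis of $\chi_2$ and of capped chains, a pigeonhole step in Theorem~\ref{thm:emb-S42}, and, in substance, the elimination argument for monotone maps and the definition of scatteredness. All of these are proved here. The outside results used are compactness, the L\"owenheim--Skolem theorem, Dickson's lemma, two basic facts about Ehrenfeucht--Fra\"\i ss\'e games, and classical finite model theorems.

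\section{Modal semantics for the four categories}

Worlds are linear orders in the language $\{\le\}$. The arrows of $\LOemb$ are the embeddings, those of $\LOmon$ are the weakly increasing maps, and those of $\LOend$ are the embeddings onto initial segments. These three categories include the empty order. The category $\LOcond$ consists of the nonempty orders and the \emph{condensations}, that is, the surjective weakly increasing maps. Ordered sums are written with $+$, and in a sum a positive integer $k$ stands for a $k$-element chain.

Modal formulas are built with connectives, quantifiers, and $\pos$, where
\[
U\models\pos\theta(\bar a)\quad\text{if and only if}\quad
V\models\theta(f(\bar a))\text{ for some arrow }f\colon U\to V,
\]
and $\nec=\neg\pos\neg$. By induction on formulas, isomorphisms preserve truth. A category admits \emph{modality elimination} if each modal formula is equivalent, at all worlds and tuples, to a first-order formula.

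The \emph{cone} above $W$ consists of the arrows $f\colon W\to U$. I write just $U$ for such an arrow, and let $a\in W$ also name $f(a)$. Put $U\preceq V$ when some arrow $U\to V$ commutes with the given arrows from $W$. An \emph{assertion} is a modal sentence with parameters from $W$. For an assertion $\varphi$, we have $U\models\pos\varphi$ exactly when $\varphi$ holds at some $V\succeq U$. Thus the cone is a reflexive transitive Kripke frame. An assertion is \emph{persistent} if its truth is preserved upward in the cone.

\section{Propositional modal theories and their finite frames}

Let $\Val(W)$ be the set of propositional modal formulas that hold at $W$ under every substitution of assertions for their variables. Define $\Valsent(W)$ likewise, using only assertions without parameters. The category will be clear from the context, and always $\Val(W)\subseteq\Valsent(W)$.

The normal logics \SFourTwo, \SFourThree, and \SFive{} extend \SFour{} by the respective axioms
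\[
\pos\nec p\to\nec\pos p,\qquad
\nec(\nec p\to q)\vee\nec(\nec q\to p),\qquad
\pos\nec p\to p.
\]
The logic \SFourTwoOne{} extends \SFourTwo{} by $\nec\pos p\to\pos\nec p$. The logic \Scap{} extends \SFourThree{} by $\chi_2:=\Phi_2\to\neg p_0$, where $\Phi_2$ is the conjunction of
\begin{gather*}
\nec(\text{exactly one of }p_0,p_1,q),\qquad
\nec\bigl((p_0\to\pos p_1)\wedge(p_1\to\pos p_0)\bigr),\\
\nec\bigl((p_0\vee p_1)\to\pos q\bigr),\qquad
\nec\bigl(q\to(\neg\pos p_0\wedge\neg\pos p_1)\bigr).
\end{gather*}

A \emph{finite frame} will mean a finite preorder $(F,\sqsubseteq)$ with a \emph{root}, a node below all nodes. The \emph{cluster} $[v]$ consists of the nodes both above and below $v$, and $\sqsubseteq$ partially orders the clusters. A \emph{chain} is a set of pairwise comparable nodes.

\begin{proposition}\label{prop:frames}
A formula outside one of the following logics fails, under some valuation, at a root of a finite frame of the stated kind.
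\begin{enumerate}[label=\textup{(\arabic*)}]
\item \SFour: any finite frame.
\item \SFive: a single cluster.
\item \SFourTwo: a frame with a greatest cluster.
\item \SFourTwoOne: a frame with a greatest cluster that is a singleton.
\item \Scap: a \emph{capped chain}, meaning that the clusters are linearly ordered and all but the last are singletons.
\end{enumerate}
\end{proposition}

\begin{proof}
The first three clauses are the standard finite model theorems \cite[Chapter~5]{CZ}.

For (4), let $\psi\notin\SFourTwoOne$, and let $\mu$ be the conjunction of $\pos\nec p\vee\pos\nec\neg p$ over the variables $p$ of $\psi$. Each conjunct restates the extra axiom of \SFourTwoOne, so $(\mu\to\psi)\notin\SFourTwo$. By (3), $\mu\wedge\neg\psi$ holds at a root of a finite model with a greatest cluster. Because of $\mu$, the variables of $\psi$ are constant on that cluster. Contracting it to a point therefore leaves $\psi$ false.

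For (5), Bull's theorem \cite{Bull} says that every normal extension of \SFourThree{} is complete for the finite frames that validate it; see also \cite{CZ}. The clusters of a rooted \SFourThree{} frame are linearly ordered. If a non-maximal cluster $C$ had distinct nodes $u,v$, we could make $p_1$ true just at $v$, make $p_0$ true just on $C\setminus\{v\}$, and make $q$ true just strictly above $C$. Then $\chi_2$ would fail at $u$.
\end{proof}

\section{Lower and upper bounds on the validities}

Fix a world $W$. The lemmas of this section apply equally to $\Valsent(W)$, with assertions taken to be parameter-free.

The formulas whose instances all hold throughout the cone form a normal logic containing \SFour. So a lower bound is proved by checking its extra axioms throughout the cone.

\begin{lemma}\label{lem:lower}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If each assertion $\pos\varphi$ has constant truth value on the cone, then $\SFive\subseteq\Val(W)$.
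\item If each assertion $\nec\varphi$ has constant truth value on some cofinal part of the cone, then $\SFourTwo\subseteq\Val(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $\nec\varphi$ is also constant, so $\pos\nec\varphi$ implies $\nec\varphi$ and hence $\varphi$. In (2), if $\pos\nec\varphi$ holds anywhere, then $\nec\varphi$ holds at one member of the cofinal part, and so at all of them. Then $\pos\varphi$ holds everywhere.
\end{proof}

Let me turn to upper bounds. Two points of an order lie in the same \emph{block} if only finitely many points lie between them. For $k\ge1$, it is first-order to say that $x$ \emph{ends a block of size $k$}: there are consecutive points $y_1<\dots<y_k=x$ such that $y_1$ has no immediate predecessor and $x$ has no immediate successor. Define the \emph{dial} by $d(U)=k$ if $U$ has a maximum that ends a block of size $k$, and $d(U)=0$ if there is no such $k$. For every $U$ and $k\ge1$,
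\[
d(U+\omega+k)=k.
\]
From now on the nodes of finite frames are named by positive integers, so that the dial can point to them. The naming need not respect $\sqsubseteq$.

\begin{definition}
A \emph{labeling} of a finite frame $F$ is a map $\gamma$ from the cone to the clusters of $F$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item each condition $\gamma(U)=C$ is expressed by an assertion;
\item $\gamma(W)$ is the least cluster, and $U\preceq V$ implies $\gamma(U)\sqsubseteq\gamma(V)$;
\item if $\gamma(U)\sqsubseteq[v]$, then some $V\succeq U$ has $\gamma(V)=[v]$ and, unless $[v]$ is a singleton, $d(V)=v$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:label}
If $F$ has a labeling and $\psi$ fails at a root of $F$, then $\psi\notin\Val(W)$.
\end{lemma}

\begin{proof}
Let $\lambda(U)$ be $d(U)$ if $d(U)\in\gamma(U)$, and the numerically least node of $\gamma(U)$ otherwise. Each condition $\lambda(U)=v$ is expressed by an assertion. By (b) and (c),
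\[
\{\lambda(V):V\succeq U\}=\{v:\lambda(U)\sqsubseteq v\}.
\]
Exchanging two roots is an automorphism of $F$, so some valuation makes $\psi$ fail at the root $\lambda(W)$. Substitute for each variable $p$ the assertion that $\lambda(U)$ is a node where $p$ holds. By induction, using the displayed equation for $\pos$, the instance of any formula holds at $U$ exactly when the formula holds at $\lambda(U)$. So the instance of $\psi$ fails at $W$.
\end{proof}

\begin{corollary}\label{cor:S5}
In $\LOemb$, $\LOmon$, and $\LOend$, every world has $\Valsent(W)\subseteq\SFive$, and hence $\Val(W)\subseteq\SFive$.
\end{corollary}

\begin{proof}
The constant map labels a single cluster, with $V=U+\omega+v$ in (c).
\end{proof}

\begin{lemma}[Buttons]\label{lem:buttons}
Let $\sigma$ be a persistent assertion false at $W$. Suppose that for every $n$ there are persistent assertions $\beta_1,\dots,\beta_n$, all false at $W$, with the following property. Whenever $U\models\neg\sigma$, $1\le i\le n$, and $k\ge1$, there is $V\succeq U$ such that $V\models\neg\sigma\wedge\beta_i$, $d(V)=k$, and every other $\beta_j$ has the same truth value as at $U$.

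Then $\Val(W)\subseteq\SFourTwoOne$. If $\sigma$ is $\bot$, then $\Val(W)\subseteq\SFourTwo$.
\end{lemma}

\begin{proof}
Let $F$ have nodes $1,\dots,n$, a root $r$, and a greatest cluster $G$, which is a singleton unless $\sigma$ is $\bot$. By Proposition~\ref{prop:frames} and Lemma~\ref{lem:label}, it suffices to label $F$. Put
\[
R(U)=\{r\}\cup\{v:U\models\beta_v\},
\]
and call $U$ \emph{orderly} if $U\models\neg\sigma$ and $R(U)$ is a chain. Let $\gamma(U)$ be the highest cluster meeting $R(U)$ if $U$ is orderly, and $G$ otherwise. Condition (a) is clear. Condition (b) holds because $R(W)=\{r\}$, the set $R(U)$ only grows, and failure to be orderly persists.

For (c), let $\gamma(U)\sqsubseteq[v]$. If $U\models\sigma$, then $[v]=G$ is a singleton and $V=U$ works. Otherwise take $V$ from the hypothesis with $i=k=v$, so that $R(V)=R(U)\cup\{v\}$ and $d(V)=v$. If $U$ is orderly, then $v$ lies above all of $R(U)$, so $V$ is orderly and $\gamma(V)=[v]$. If not, then $\gamma(V)=G=[v]$.
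\end{proof}

\section{Modality elimination for embeddings and monotone maps}

The \emph{pattern} of a tuple $\bar a$ is the conjunction of all formulas $x_i<x_j$ and $x_i=x_j$ that it satisfies. If $\bar a$ takes $k$ distinct values in $U$, these cut $U$ into open intervals $I_0,\dots,I_k$; when $k=0$, the one interval is $U$ itself. Let $s(U,\bar a)\in(\omega\cup\{\infty\})^{k+1}$ list their sizes. Vectors are compared coordinatewise.

\begin{theorem}\label{thm:elim-emb}
In $\LOemb$, every formula $\pos\theta(\bar x)$ is equivalent to a finite disjunction of formulas
\[
P(\bar x)\wedge\bigwedge_{j\in J}|I_j|\le n_j,
\]
where $P$ is a pattern, $J$ is a possibly empty set of indices, and $n_j\in\omega$. In particular, $\LOemb$ admits modality elimination.
\end{theorem}

\begin{proof}
By induction we may assume that $\theta$ is first-order. Then $\pos\theta(\bar a)$ holds in $U$ if and only if it holds in every finite suborder containing $\bar a$. For the forward direction, restrict the embedding. The converse is trivial for finite $U$. For infinite $U$, apply compactness to the axioms of linear order, the diagram of $U$, and $\theta(\bar a)$.

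Fix a pattern $P$ with $k$ distinct values. A finite order with a tuple of pattern $P$ is determined up to isomorphism by its size vector $m\in\omega^{k+1}$. Call $m$ \emph{forbidden} if $\pos\theta$ fails there. The finite suborders of $U$ containing $\bar a$ realize exactly the vectors $m\le s(U,\bar a)$. So $\pos\theta(\bar a)$ holds if and only if no forbidden vector lies below $s(U,\bar a)$.

Dickson's lemma \cite{Dickson} says that a subset of $\omega^{k+1}$ has only finitely many minimal elements. If $M$ is the set of minimal forbidden vectors, then on tuples of pattern $P$ the formula $\pos\theta$ is equivalent to
\[
\bigwedge_{m\in M}\ \bigvee_{j\le k}\ |I_j|<m_j.
\]
Distribute, discard the disjuncts containing a condition $|I_j|<0$, and take the disjunction over all $P$.
\end{proof}

A pattern $P$ \emph{collapses} to $Q$ if $Q$ implies every inequality $x_i\le x_j$ that $P$ implies. Equivalently, $Q$ arises from $P$ by merging neighboring equality classes.

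\begin{theorem}\label{thm:elim-mon}
In $\LOmon$, if $\bar x$ is nonempty, then $\pos\theta(\bar x)$ is equivalent to the disjunction of all patterns that collapse to some $Q$ for which $Q\wedge\theta$ is satisfiable. If $\theta$ is a sentence, then $\pos\theta$ is equivalent to $\top$, to $\bot$, or to ``the order is empty.'' In particular, $\LOmon$ admits modality elimination.
\end{theorem}

\begin{proof}
A monotone map can only collapse the pattern of a tuple. Conversely, if the pattern of $\bar a$ in $U$ collapses to that of $\bar b$ in $V$, then
\[
f(x)=\max\bigl(\{b_i:a_i\le x\}\cup\{\min\bar b\}\bigr)
\]
is a monotone map $U\to V$ with $f(\bar a)=\bar b$. This proves the first claim. For the second, every order maps to every nonempty order, and only the empty order maps to the empty order.
\end{proof}

\section{Failure of modality elimination under condensations}

An order is \emph{scattered} if $\Q$ does not embed in it. Call an order \emph{dense} if it has at least two points and has a point between any two. Dense orders are not scattered. The following fact is classical; see \cite{Ros}.

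\begin{lemma}\label{lem:dense}
An order is non-scattered if and only if it condenses onto a dense order.
\end{lemma}

\begin{proof}
A copy of $\Q$ in the image of a condensation lifts to the domain by choosing preimages. Conversely, given an embedding $e\colon\Q\cap(0,1)\to U$, put $f(x)=\sup\{q:e(q)\le x\}\in[0,1]$, with $\sup\varnothing=0$. Then $f$ is monotone and $f(e(q))=q$. So its image contains $\Q\cap(0,1)$ and is dense.
\end{proof}

\begin{theorem}\label{thm:scatt}
In $\LOcond$, the sentence $\neg\pos(\text{the order is dense})$ defines scatteredness, and
\[
\sigma(c):=\neg\pos\bigl((c,\infty)\text{ is dense}\bigr)
\]
says that $(c,\infty)$ is scattered. Modality elimination fails.
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{lem:dense}. If $(c,\infty)$ is non-scattered, condense it onto a dense order and leave the other points alone. Conversely, if $f$ is a condensation and $(f(c),\infty)$ is dense, then a copy of $\Q$ above $f(c)$ lifts to one above $c$. Finally, the theory of the scattered order $\omega$ is consistent with the diagram of $\Q$, by compactness. So no first-order sentence defines scatteredness.
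\end{proof}

\section{The modal theory of embeddings}

Embeddings preserve patterns. So by Theorem~\ref{thm:elim-emb}, the truth values of $\pos\varphi(\bar a)$ and $\nec\varphi(\bar a)$ at a world $U$ of the cone depend only on $s(U,\bar a)$.

\begin{theorem}\label{thm:emb-finite}
If $W$ is finite, then $\Valsent(W)=\Scap$ in $\LOemb$.
\end{theorem}

\begin{proof}
For a sentence $\varphi$, Theorem~\ref{thm:elim-emb} shows that $\pos\varphi$ either is always true or says $|U|<m$ for some $m\in\omega$. Hence, of any two sentences $\nec\varphi$ and $\nec\varphi'$, one implies the other at all worlds. This gives the \SFourThree{} axiom.

Suppose that $\Phi_2\wedge p_0$ holds at $U_0$, with sentences substituted for the variables. Then $q$ holds at some extension, and $\pos p_0$ fails there. So $\pos p_0$ imposes a finite bound on size. But $\Phi_2$ also gives $U_0\preceq U_1\preceq\cdots$ satisfying $p_0$ and $p_1$ alternately, and all these worlds satisfy $\pos p_0$. Two consecutive ones therefore have the same finite size and are isomorphic, although $p_0$ and $p_1$ exclude each other. Thus $\chi_2$ holds everywhere.

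For the upper bound, take a capped chain with clusters $C_0,\dots,C_n$ in increasing order. Let $\gamma(U)=C_i$ if $|U|=|W|+i$ with $i<n$, and let $\gamma(U)=C_n$ otherwise. This is a labeling. To reach $C_i$ with $i<n$, add the required number of points. To reach $v\in C_n$, append $\omega+v$. Now apply Proposition~\ref{prop:frames} and Lemma~\ref{lem:label}.
\end{proof}

\begin{theorem}\label{thm:emb-S5}
In $\LOemb$, every infinite $W$ has $\Valsent(W)=\SFive$. Moreover, $\Val(W)=\SFive$ if and only if $W$ is nonempty, dense, and without endpoints.
\end{theorem}

\begin{proof}
If all intervals of $\bar a$ are infinite in $W$, they remain so throughout the cone, and every $\pos\varphi(\bar a)$ is constant there. This applies to the empty tuple when $W$ is infinite, and to every tuple when $W$ is nonempty, dense, and without endpoints. In both cases Lemma~\ref{lem:lower}(1) and Corollary~\ref{cor:S5} give \SFive. In any other $W$, some tuple of length at most two has an empty interval. The assertion that this interval has a point is possibly necessary but false, so \SFive{} fails with parameters.
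\end{proof}

\begin{theorem}\label{thm:emb-S42}
In $\LOemb$, every world has $\SFourTwo\subseteq\Val(W)$. Equality holds if and only if $W$ has infinitely many adjacent pairs.
\end{theorem}

\begin{proof}
The worlds in which all intervals of $\bar a$ are infinite are cofinal in the cone, and they agree on $\nec\varphi(\bar a)$. So Lemma~\ref{lem:lower}(2) gives the inclusion.

Suppose that there are infinitely many adjacent pairs. Choose $n$ of them, $a_i<b_i$, and let $\beta_i$ say that $(a_i,b_i)$ has a point. These intervals are disjoint in every extension. Inserting a point in $(a_i,b_i)$ and then appending $\omega+k$ verifies the hypothesis of Lemma~\ref{lem:buttons} with $\sigma=\bot$. So $\Val(W)=\SFourTwo$.

Now suppose that there are only finitely many adjacent pairs, and let $n$ be their number plus two. With indices ranging over $0,\dots,n$, put
\[
\alpha=\bigwedge_i\pos p_i,\qquad
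\alpha_i=\neg\pos p_i\wedge\bigwedge_{j\ne i}\pos p_j,\qquad
\xi=\alpha\to\pos\Bigl(\alpha\wedge\neg\bigwedge_i\pos\alpha_i\Bigr).
\]
The formula $\xi$ is a variant of the bounded branching axioms of \cite{GdJ}. Order the subsets $S$ of $\{0,\dots,n\}$ by inclusion, and make $p_i$ true at $S$ when $i\notin S$. Then $\alpha$ holds only at $\varnothing$, and $\alpha_i$ holds at $\{i\}$. So $\xi$ fails at $\varnothing$ in a directed frame, and $\xi\notin\SFourTwo$. It remains to show that $\xi\in\Val(W)$.

Substitute assertions for the $p_i$. Let $\bar a$ list their parameters, any endpoints of $W$, and all members of adjacent pairs. Each interval of $\bar a$ in $W$ is empty or infinite, since the least point of a finite nonempty interval would be an endpoint or have an immediate predecessor. At most $n$ of the intervals are empty; call these the \emph{gaps}. Take $N$ larger than every bound in the normal forms of the $\pos p_i$ over $\bar a$. Let $t(U)$ list the sizes of the gaps in $U$, each truncated at $N$. The other intervals are infinite throughout the cone, so the normal forms show that
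\begin{equation}\label{eq:down}
\text{if }t(U)\le t(V)\text{ and }V\models\pos p_i,\text{ then }U\models\pos p_i.
\end{equation}

Assume that $\xi$ fails at $W$. Since $t$ takes finitely many values, we may choose $U$ in the cone with $t(U)$ maximal subject to $U\models\alpha$. As $\xi$ fails, for each $i$ there is $V_i\succeq U$ satisfying $\alpha_i$. By \eqref{eq:down}, $t(V_i)$ exceeds $t(U)$ at some gap. There are $n+1$ indices and at most $n$ gaps, so one gap serves for two indices $i\ne j$. Obtain $U'$ by adding one point to $U$ in that gap. Then $t(U)<t(U')\le t(V_i),t(V_j)$. Every $\pos p_l$ holds at $V_i$ or at $V_j$, so $U'\models\alpha$ by \eqref{eq:down}. This contradicts the choice of $U$.
\end{proof}

\section{The modal theory of monotone maps}

\begin{theorem}\label{thm:mon-S5}
In $\LOmon$, every nonempty $W$ has $\Valsent(W)=\SFive$, and every singleton $W$ has $\Val(W)=\SFive$.
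\end{theorem}

\begin{proof}
All worlds in the cone are nonempty, and if $W$ is a singleton, the pattern of the parameters never changes. So in both cases Theorem~\ref{thm:elim-mon} makes each relevant $\pos\varphi$ constant on the cone. Apply Lemma~\ref{lem:lower}(1) and Corollary~\ref{cor:S5}.
\end{proof}

\begin{theorem}\label{thm:mon-S42}
In $\LOmon$, every world has $\SFourTwo\subseteq\Val(W)$, with equality if $W$ is infinite.
\end{theorem}

\begin{proof}
The singletons are cofinal in the cone. They are isomorphic over $W$ and so satisfy the same assertions. Lemma~\ref{lem:lower}(2) gives the inclusion.

If $W$ is infinite, choose $a_1<b_1<\dots<a_n<b_n$ in $W$, and let $\beta_i$ be $a_i=b_i$. Given $U$ in the cone, contract $[a_i,b_i]$ to a point and then append $\omega+k$. For $j\ne i$, the points $a_j,b_j$ are both $\le a_i$ or both $\ge b_i$ in $U$, so if they were distinct they remain distinct. Thus Lemma~\ref{lem:buttons} applies with $\sigma=\bot$.
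\end{proof}

\section{The modal theory of condensations}

The lower bound below is the usual argument from a one-point quotient; compare \cite{SS}.

\begin{theorem}\label{thm:cond}
In $\LOcond$, every world has $\SFourTwoOne\subseteq\Val(W)$, with equality if $W$ is non-scattered.
\end{theorem}

\begin{proof}
Every world condenses onto a singleton, and a singleton condenses only onto isomorphic copies of itself. So throughout the cone, $\pos\nec\varphi$ and $\nec\pos\varphi$ both say that $\varphi$ holds in the singleton. This gives both extra axioms of \SFourTwoOne.

Suppose that $W$ contains a copy of $\Q$, and fix $c$ in that copy. The assertion $\sigma=\sigma(c)$ of Theorem~\ref{thm:scatt} is false at $W$, and it is persistent because it has the form $\neg\pos\varphi$. Choose $a_1<b_1<\dots<a_n<b_n<c$, and let $\beta_i$ be $a_i=b_i$. I verify the hypothesis of Lemma~\ref{lem:buttons}.

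Let $U\models\neg\sigma$. First contract $[a_i,b_i]$. As in Theorem~\ref{thm:mon-S42}, this makes $\beta_i$ true and changes no other $\beta_j$. It leaves $(c,\infty)$ intact, since $b_i\le c$. Next condense $(c,\infty)$ onto a dense order $D$, by Lemma~\ref{lem:dense}. Choose $t_1<\dots<t_k$ in $D$ with $t_1$ not least, and contract each of
\[
[t_1,t_2),\ \dots,\ [t_{k-1},t_k),\ [t_k,\infty)
\]
to a point. These last steps affect no $\beta_j$. The part above $c$ is now $E+k$, where $E=\{x\in D:x<t_1\}$ is dense and has no maximum. So $\sigma$ is still false and the dial reads $k$.
\end{proof}

\section{The modal theory of end-extensions}

An end-extension remembers the order in which its finite blocks were written. The record of Lemma~\ref{lem:buttons} can therefore be read from left to right, and the frame no longer needs a greatest cluster.

\begin{theorem}\label{thm:end-S4}
Suppose that infinitely many positive integers are not sizes of blocks of $W$. Then $\Val(W)=\Valsent(W)=\SFour$ in $\LOend$. This applies to every finite order, to every ordinal, and to $\Q$.
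\end{theorem}

\begin{proof}
It suffices to label an arbitrary finite frame $F$ by sentences. Name its nodes by positive integers that are not sizes of blocks of $W$. Fix a root $r$, and for each cluster $C$ fix a maximal cluster $C^+\sqsupseteq C$.

A point of $U$ has \emph{mark} $v\in F$ if it ends a block of size $v$ and is not the maximum of $U$. Thus $W$ has no marked points. In an end-extension of $U$, each non-maximal point of $U$ has the same immediate neighbors as before, and so has the same mark or none. Hence old marks survive, and all newly marked points lie above all previously marked ones.

Call a marked point $x$ \emph{orderly} if $u\sqsubseteq v$ whenever points $y<z\le x$ have marks $u$ and $v$ respectively. Call $U$ orderly if all its marked points are. The root $r$ and the marks of the orderly points form a chain in $F$. Let $h(U)$ be the highest cluster meeting this chain, and put
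\[
\gamma(U)=
\begin{cases}
h(U)&\text{if $U$ is orderly},\\
h(U)^+&\text{otherwise}.
\end{cases}
\]
Since $F$ is finite, $\gamma$ is defined by first-order sentences. This is condition (a).

For (b), we have $\gamma(W)=[r]$. Let $U\preceq V$. The previously marked points are orderly in $V$ exactly when they were in $U$. If $U$ is orderly, then $\gamma(U)=h(U)\sqsubseteq h(V)\sqsubseteq\gamma(V)$. If $U$ is not orderly, then no newly marked point is orderly, and $\gamma(V)=\gamma(U)$.

For (c), let $\gamma(U)\sqsubseteq[v]$ and put
\[
V=U+\omega+v+\Z+v.
\]
The summand $\omega$ gives the maximum of $U$, if there is one, an immediate successor. So the only newly marked point is the top of the first copy of $v$, and its mark is $v$. The second copy makes $d(V)=v$. If $U$ is orderly, then $v$ lies above all earlier marks, so $V$ is orderly and $\gamma(V)=[v]$. If not, then $\gamma(V)=\gamma(U)$ is a maximal cluster, and so equals $[v]$.
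\end{proof}

For the last claim of the Main Theorem, write $\equiv_r$ for agreement on first-order formulas of quantifier rank at most $r$. I use two standard facts about Ehrenfeucht--Fra\"\i ss\'e games \cite{Ros}. First, orders with a named tuple of a given length fall into finitely many $\equiv_r$-classes, each first-order definable. Second, replacing a summand of an ordered sum, together with its named points, by an $\equiv_r$-equivalent one preserves the $\equiv_r$-class of the sum.

\begin{lemma}\label{lem:elim-end}
The category $\LOend$ admits modality elimination.
\end{lemma}

\begin{proof}
Let $\theta$ be first-order of rank $r$. Then $U\models\pos\theta(\bar a)$ means that $U+X\models\theta(\bar a)$ for some $X$. This depends only on the $\equiv_r$-class of $(U,\bar a)$, so it is first-order. Now use induction.
\end{proof}

\begin{theorem}\label{thm:end-S5}
There is a countable order $T$ such that $\Val(W+T)=\SFive$ in $\LOend$ for every $W$.
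\end{theorem}

\begin{proof}
For each $r$, choose an order $T_r$ whose end-extensions realize as few $\equiv_r$-classes as possible. By the L\"owenheim--Skolem theorem we may take $T_r$ countable. For any $X$, the end-extensions of $T_r+X$ realize a subset of those classes, and hence all of them, including the class of $T_r$. Thus
\begin{equation}\label{eq:undo}
\text{for every $X$ there is $Y$ with }T_r+X+Y\equiv_r T_r.
\end{equation}
(This is the usual passage to a minimal right ideal of a finite monoid.) Put $T=T_0+T_1+T_2+\cdots$.

Let $\varphi$ be an assertion with parameters $\bar a$ from $W+T$. By Lemma~\ref{lem:elim-end}, we may assume that it is first-order. Choose $r$ at least its rank, and so large that $\bar a$ lies to the left of the summand $T_r$. Every world in the cone above $W+T$ has the form $U=A+T_r+B$ with $\bar a$ in $A$.

Suppose that $U\models\pos\nec\varphi$, say $U+X\models\nec\varphi$. Apply \eqref{eq:undo} to $B+X$ to obtain $Y$. Then, with $\bar a$ named,
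\[
U+X+Y+B=A+(T_r+B+X+Y)+B\ \equiv_r\ A+T_r+B=U.
\]
The left side end-extends $U+X$, so it satisfies $\varphi$. Hence $U\models\varphi$. Thus the \SFive{} axiom holds throughout the cone, and Corollary~\ref{cor:S5} gives equality.
\end{proof}

\end{document}
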